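\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathscr D}
\newcommand{\F}{\mathcal F}
\newcommand{\Hek}{H^{\epsilon,\kappa}}
\newcommand{\Sek}{\Sigma^{\epsilon,\kappa}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
\textbf{\large Sharp bounds for the spectral islands induced by slowly varying magnetic fields}\\[3mm]
Claude. Autonomous unpublished manuscript
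\end{center}

\begin{abstract}
We study a periodic Schr\"odinger operator in the plane in the magnetic field $\epsilon B_0+\kappa\epsilon B(\epsilon x)$. Cornean, Helffer and Purice showed that its lowest spectral islands have width $O(\kappa\epsilon+\epsilon^{4/3})$. They conjectured that the spectrum lies within $o(\epsilon)$ of the union of the spectra obtained by freezing the field. For positive fields we prove that the distance between these two sets below the energy $E$ is at most $C\kappa E^2+e^{-S/\epsilon}$. This holds up to the first critical energy of the Bloch bands, with no non-crossing hypothesis, and the term $\kappa E^2$ cannot be improved in general.

First, we show that the islands are exponentially thin in a constant field, as was also conjectured. Second, we pass to variable fields, using a parametrix in the gaps and an index argument inside the islands. Finally, we show that the $o(\epsilon)$ conjecture holds uniformly in $\kappa$ on every energy window shrinking to the bottom of the spectrum, even if the field vanishes somewhere, and that this is false on every fixed window.
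\end{abstract}

\section{Introduction}

A weak constant magnetic field splits the bottom of the spectrum of a two dimensional periodic Schr\"odinger operator into narrow islands, located near the Landau levels of a particle with the effective mass. Cornean, Helffer and Purice \cite{CHP1} proved that any fixed number of these islands survive a small and slow variation of the field, and they made conjectures about their true size. Here we determine the position and the width of the islands with an error of optimal order, we allow their number to grow, and we settle those conjectures.

\subsection{Preliminaries}

Let $\Gamma\subset\R^2$ be a lattice with dual lattice $\Gamma_*$, let $\T=\R^2/\Gamma$ and $D=-i\nabla$. Let $V$ be real, bounded and $\Gamma$-periodic, normalized by $\inf\sigma(-\Delta+V)=0$. The operators
\[
\hat H(\theta)=(D_t+\theta)^2+V(t)\quad\text{in }L^2(\T)
\]
have eigenvalues $\lambda_0(\theta)\le\lambda_1(\theta)\le\cdots$. The normalized ground state $\phi$ of $\hat H(0)$ is positive and of class $C^1$. By \cite{KS} (see also \cite[Appendix A]{CHP1}), $\lambda_0$ vanishes only on $\Gamma_*$, it is simple near $0$, and
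\[
\lambda_0(\theta)=\langle\mathbf a\theta,\theta\rangle+O(|\theta|^4),\qquad \mathbf a>0 .
\]
We put $m=\sqrt{\det\mathbf a}$.

Let $E_c>0$ be the supremum of the numbers $E\le\min\lambda_1$ such that $\lambda_0$ has no critical value in $(0,E)$. By Morse theory, for $0<E<E_c$ the set $\{\lambda_0<E\}$ is the disjoint union of the $\Gamma_*$-translates of a smooth disc $\Omega(E)\ni0$. We make no assumption on the Bloch bands.

\subsection{The main results}

Fix $B_0\neq0$ and a real function $B\in C^2(\R^2)$, bounded together with its derivatives of order at most two. For $\epsilon>0$ and $\kappa\in[0,1]$ put
\[
b=B_0+\kappa B,\quad b_-=\inf b,\quad b_+=\sup b,\qquad
\Hek=(D-A)^2+V,\quad \curl A(x)=\epsilon\,b(\epsilon x).
\]
Let $H_\beta$ be the operator with the same potential and the constant field $\beta$, and let
\[
\Sek=\overline{\bigcup_{y\in\R^2}\sigma\big(H_{\epsilon b(y)}\big)} .
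\]
We measure the Hausdorff distance below the energy $E$ by
\[
d_E=\sup\big\{\dist(\lambda,\sigma(\Hek))+\dist(\lambda,\Sek)\;:\;\lambda\in\sigma(\Hek)\cup\Sek,\ \lambda\le E\big\},
\]
with $\sup\emptyset=0$. For each $\lambda$, one of the two terms is zero.

\begin{theorem}\label{main}
Fix $b_*>0$ and $E_1<E_c$. There exist $C,S,\epsilon_0>0$ such that, for all $\epsilon\le\epsilon_0$, all $\kappa\in[0,1]$ with $b_-\ge b_*$, and all $E\le E_1$,
\begin{equation}\label{mainest}
d_E\le C\kappa E^2+e^{-S/\epsilon}.
\end{equation}
\end{theorem}

Theorem \ref{const} below shows that, up to exponentially small errors, the spectrum of $H_\beta$ consists of levels $e_n(\beta)=(2n+1)m\beta+O((n+1)^2\beta^2)$. This gives the following description of the islands.

\begin{corollary}\label{islands}
Under the same assumptions, and for suitable $C,S,\epsilon_0$, put $\rho_n=C\kappa(n+1)^2\epsilon^2+e^{-S/\epsilon}$. Let $N$, which may depend on $\epsilon$ and $\kappa$, satisfy $e_N(\epsilon b_+)\le E_1$ and
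\begin{equation}\label{sep}
e_{n+1}(\epsilon b_-)-e_n(\epsilon b_+)>4\rho_{n+1},\qquad 0\le n\le N .
\end{equation}
Then there are points $a_0^-\le a_0^+<a_1^-\le\dots\le a_N^+$ of $\sigma(\Hek)$ such that
\begin{gather}
\sigma(\Hek)\cap(-\infty,a_N^+]\subset\bigcup_{n=0}^N[a_n^-,a_n^+],\qquad |a_n^\pm-e_n(\epsilon b_\pm)|\le\rho_n,\nonumber\\
a_n^+-a_n^-=(2n+1)\,m\,(\sup B-\inf B)\,\kappa\epsilon+O(\rho_n).\label{width}
\end{gather}
Each island $[a_n^-,a_n^+]$ has an infinite dimensional spectral subspace, and each of its points is within $2\rho_n$ of the spectrum.

For small $\epsilon$, condition \eqref{sep} holds and the gaps are at least $c\epsilon$ in each of the following cases:
\begin{itemize}
\item $(N+1)\kappa$ is smaller than a suitable constant;
\item $N$ and $\kappa$ are fixed and $(2N+1)b_+<(2N+3)b_-$.
\end{itemize}
\end{corollary}

It was conjectured in \cite[Remark 1.6]{CHP1} that $\sigma(\Hek)$ and $\Sek$ agree modulo $o(\epsilon)$. Theorem \ref{main} proves this for positive fields when $\kappa E^2=o(\epsilon)$, and in particular for any fixed number of islands. The next result gives the exact range in which the conjecture holds uniformly in $\kappa$. It requires no sign condition on the field.

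\begin{theorem}\label{range}
\begin{enumerate}
\item[\rm(i)] Let $V$ and $B$ be smooth, with all derivatives bounded. If $E(\epsilon)\to0$ as $\epsilon\to0$, then $\sup_{\kappa\in[0,1]}d_{E(\epsilon)}=o(\epsilon)$.
\item[\rm(ii)] Let $V=0$, $B_0=1$ and $B(y)=\cos y_1$. There is $c>0$ such that $d_E\ge c\kappa E^2$ whenever $2\epsilon\le E\le c$ and $\kappa\le c\epsilon E$. In particular, {\rm(i)} is false for every fixed $E>0$.
\item[\rm(iii)] Let $V=0$ and $B_0=\kappa=1$. There are a smooth periodic $B$ with $b_->0$ and an energy $E$ such that $\limsup_{\epsilon\to0}d_E/\epsilon>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
It was also suggested in \cite[Remark 1.6]{CHP1} that the best coefficient of $\kappa\epsilon$ in the width might be $\sup B-\inf B$. By \eqref{width}, it is $(2n+1)m$ times this number. The condition $(2N+1)b_+<(2N+3)b_-$ is sharp: if it fails, Theorem \ref{main} leaves only gaps of size $O(\epsilon^2)$ between the levels $N$ and $N+1$.
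\end{remark}

\begin{remark}
Taking $\kappa=\epsilon^3$ in Theorem \ref{range}(ii) shows that the term $\kappa E^2$ in \eqref{mainest} cannot be improved at any scale of $E$. The lower bound on the field is also needed in Theorem \ref{main}. If $V=0$ and $b$ vanishes to first order on a curve, then $0\in\Sek$, while the bottom of $\sigma(\Hek)$ can be of order $\epsilon^{4/3}$ \cite{Mo}.

We prove no lower bound for the exponential term. We also do not decide whether $d_E=o(\epsilon)$ when $B$ and $\kappa$ are fixed and $E$ is fixed but small in terms of them.
\end{remark}

\subsection{More on earlier work}

The main theorem of \cite{CHP1} concerns a fixed number of islands and small $\kappa$, and assumes that $\lambda_0$ is everywhere simple. It bounds the widths by $C_0\kappa\epsilon+C_1\epsilon^{4/3}$ and the gaps from below by $\epsilon/C_2$. The simplicity assumption was removed in \cite[Corollary 2.3]{CHP2}, with the same bounds. That paper also allows a periodic background magnetic field, which we do not consider. In both papers the passage to an effective operator costs $O(\kappa\epsilon)$, which is the size of the islands themselves. We know of no later improvement of these bounds: \cite{CHP3} treats conical crossings, and \cite{CHP4} the construction of effective Hamiltonians.

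For a constant field and an isolated first band, Helffer and Sj\"ostrand \cite{HS1,HS2} proved that the widths are $O(\epsilon^\infty)$. In \cite[Remark 2.3]{CHP1} it is conjectured that they are exponentially small, and that the description persists below $\min\lambda_1$ when the bands overlap. Theorem \ref{const} proves both statements.

Without a periodic potential, the comparison with frozen fields has been studied on manifolds for $E=O(\epsilon)$. In our normalization, Kordyukov \cite{Ko} obtains one inclusion with the error $\epsilon^{5/4}$. Charles \cite[Theorem 1.2]{Ch} obtains both inclusions on compact manifolds with the error $\epsilon^{3/2}$. In this range Theorem \ref{main} gives $\epsilon^2$ in the plane. For $V=0$ and a fixed level, we do not claim the order $\epsilon^2$ at the \emph{edges} of an island as new. It is known to be attained at non-degenerate magnetic wells \cite{HK,RV}, and \cite{Ch} contains a sharp G{\aa}rding inequality for the clusters. What is new is the periodic potential, the factor $\kappa$, the uniformity in the level, and the same accuracy inside the islands.

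\subsection{Main steps in the proof}

\noindent\textbf{Step 1: The constant field, see Section \ref{S2}.} The two-scale representation of \cite{GMS} turns $H_\beta$ into a Toeplitz operator with one well at each point of $\Gamma_*$. A phase space Agmon estimate, in the manner of \cite[Chapter 3]{Ma}, decouples the wells with an exponentially small error.

\medskip
\noindent\textbf{Step 2: The gaps, see Section \ref{S3} and Subsection \ref{SS-gaps}.} We pass to a first order operator and take the cyclotron radius as the unit of length. Because the constant-field bands are so thin, their resolvents decay on this scale even very near the spectrum. We glue these resolvents as in \cite{Ne,Ko}. The error caused by $\nabla B$ is absorbed by Glaeser's inequality, since $\nabla B$ is small where $B$ is nearly extremal.

\medskip
\noindent\textbf{Step 3: The interior of the islands, see Subsection \ref{SS-fill}.} Good quasimodes must be stretched along the level curves of $B$. We obtain them as null vectors of a Fredholm operator of index $\pm1$. The idea comes from the edge states of the quantum Hall effect \cite{Ha,ASS} and is related to the spectral localizer \cite{LS}.

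\medskip
\noindent\textbf{Step 4: Overlapping islands, see Section \ref{S5}.} When many islands overlap, we correct the energy of a quasimode by a small translation and dilation. The counterexamples come from fields which depend on one variable.

\medskip
We use the standard semiclassical calculus \cite{DS,Ma} freely. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Spectral results with a constant magnetic field}\label{S2}

\subsection{The Bohr--Sommerfeld rule and the Landau levels}

We first recall a classical result \cite{HR,HS1,CdV}.

\begin{theorem}\label{BS}
Let $L$ be the $h$-Weyl quantization of a real symbol $\ell\sim\sum h^j\ell_j$, bounded on $\R^2$ with all its derivatives. Let $0<E<E'<\liminf_\infty\ell_0$. Suppose that the only critical point of $\ell_0$ in $\{\ell_0\le E'\}$ is a non-degenerate minimum at $0$, with $\ell_0(0)=0$. For small $h$, the eigenvalues of $L$ below $E$ are simple, and the $n$-th one $(n\ge0)$ has the expansion $\sum_j h^jf_j((n+\frac12)h)$, uniformly in $n$. The $f_j$ are smooth up to $0$, the set $\{\ell_0\le f_0(I)\}$ has area $2\pi I$, and $f_1(0)=\ell_1(0)$.
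\end{theorem}

The expansion is uniform when the symbol depends smoothly on a parameter in a compact set. It also holds for Schr\"odinger operators with a single confining non-degenerate well, and then $f_1=0$.

\begin{theorem}\label{const}
Let $0<E_2<E_c$. There exist $\beta_0,C,S>0$ and $C^1$ functions $e_n:(0,\beta_0]\to(0,\infty)$, $n\ge0$, with $e_n(0+)=0$, such that
\begin{equation}\label{levels}
e_{n+1}(\beta)-e_n(\beta)\asymp\beta,\qquad e_n'(\beta)\asymp n+1,\qquad |e_n'(\beta)-(2n+1)m|\le C(n+1)^2\beta .
\end{equation}
Every point $\lambda\le E_2$ of either of the sets $\sigma(H_\beta)$ and $\{e_n(\beta):n\ge0\}$ is within $e^{-S/\beta}$ of the other set. The levels below $E_2$ have a complete Bohr--Sommerfeld expansion.
\end{theorem}

The proof occupies the rest of this section, in which we write $h=\beta$.

\subsection{The Fock representation}

Let $\Pi=D_x-A$, so that $[\Pi_1,\Pi_2]=ih$. In $L^2(\R^2_x\times\T_t)$ consider
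\begin{equation}\label{twoscale}
\mathcal P=(D_t+\Pi)^2+V(t).
\end{equation}
The substitution $t=x+t'$ turns $\mathcal P$ into the direct integral of the operators $\Pi^2+V(\cdot+t')$. Each of these is equivalent to $H_h$ by a magnetic translation. By the Stone--von Neumann theorem, we may replace $\Pi$ by an irreducible pair without changing the spectrum.

Put $w=\theta_1-i\theta_2$. Let $\F\subset L^2(\R^2_\theta)$ be the space of functions $e^{-|w|^2/4h}f(w)$ with $f$ entire, and let $\mathsf P$ be the orthogonal projection on it. Its kernel has modulus $(2\pi h)^{-1}e^{-|\theta-\theta'|^2/4h}$. For a scalar or operator valued function $a$ put $T_a=\mathsf Pa\mathsf P$. Then $T_w=w$, and $T_{\bar w}$ acts on $f$ as $2h\partial_w$. So $\Theta_j=T_{\theta_j}$ is an irreducible pair with $[\Theta_1,\Theta_2]=ih$ and $T_{|\theta|^2}=\Theta^2+h$. Hence
\begin{equation}\label{HN}
\sigma(H_h)=\sigma(\mathcal N)-h,\qquad\text{where }\mathcal N=T_{\hat H}\text{ acts in }\F\otimes L^2(\T).
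\end{equation}
Finite sums of Hermite functions times trigonometric polynomials form a core for $\mathcal N$.

Let $\Xi=D_t+\theta$ and $\mathfrak da=(-\partial_wa,\,i\partial_wa)$. For real $a\in C_c^\infty(\R^2)$, integration by parts gives $T_a\Theta=T_{a\theta+h\mathfrak da}$. Since $\mathfrak d\cdot\theta=-1$ and $\mathfrak d\cdot\mathfrak d=0$, applying this twice and then taking adjoints gives
\begin{equation}\label{exact}
T_a\mathcal N=T_{a\hat H+2h\,\mathfrak da\cdot\Xi},\qquad [\mathcal N,T_a]=2h\,T_{(\overline{\mathfrak da}-\mathfrak da)\cdot\Xi}.
\end{equation}
By density, these identities extend to all $u\in\F\otimes H^2(\T)$, if $\mathcal Nu$ is understood as the function $\mathsf P(\hat Hu)$ defined by the kernel of $\mathsf P$.

For $k\in\Gamma_*$, let $\tau_k$ be the translation $u(\theta)\mapsto u(\theta+k)$, multiplied by $e^{ik\cdot t}$ and by the phase which makes it preserve $\F$. This unitary operator commutes with $\Xi$ and $\mathcal N$.

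\subsection{Reduction to one well}

Put $\delta_0=(E_c-E_2)/8$ and $\Omega_j=\Omega(E_2+j\delta_0)$. Since $\Omega_7$ is a disc, there is a smooth map $\tilde\theta:\R^2\to\Omega_7$ equal to the identity on $\Omega_6$ and to $0$ outside $\Omega_7$. Choose a smooth $W\ge0$ equal to $0$ on $\Omega_5$ and to $E_c$ outside $\Omega_6$. Define
\[
p(\theta)=\hat H(\tilde\theta(\theta))+W(\theta),\qquad\mathcal M=T_p .
\]
The operator $\mathcal M$ is self-adjoint on $\F\otimes H^2(\T)$. We have $p=\hat H$ on $\Omega_5$. The lowest eigenvalue $\ell_0=\lambda_0\circ\tilde\theta+W$ of $p$ is simple, it is at least $E_2+5\delta_0$ outside $\Omega_5$, and the other eigenvalues are at least $E_c$.

Let $\|\cdot\|_\Omega$ be the norm of $L^2(\Omega\times\T)$, and let $\|u\|_{1,\Omega}^2=\|u\|_\Omega^2+\|\Xi u\|_\Omega^2$. Fix $\chi_0\in C_c^\infty(\Omega_3;[0,1])$ equal to $1$ on $\Omega_2$.

\begin{lemma}\label{agmon}
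There is $\delta>0$ with the following property. If $0\le\lambda\le E_2+\delta_0/2$, $u\in\F\otimes H^2(\T)$ and $v=T_{\chi_0}u$, then
\begin{gather*}
\|(\mathcal N-\lambda)v\|+\|(\mathcal M-\lambda)v\|\le C\|(\mathcal N-\lambda)u\|_{\Omega_4}+Ce^{-\delta/h}\|u\|_{1,\Omega_4},\\
\|v\|\ge\|u\|_{\Omega_2}-C\sqrt h\,\|u\|_{\Omega_4}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $K=\overline{\Omega_3}\setminus\Omega_2$. Choose $\chi,\psi\in C_c^\infty(\Omega_4\setminus\overline{\Omega_1};[0,1])$ with $\psi=1$ on $K$ and $\chi=1$ near $\supp\psi$. On $\supp\chi$ we have $\hat H-\lambda\ge c(1+\Xi^2)$. Take $a=\chi^2e^{2\delta\psi/h}$ and $u'=\chi e^{\delta\psi/h}u$, so that $h|\nabla a|\le C\delta a+Ch\chi$. Pairing the first identity in \eqref{exact} with $u$ gives
\[
c\|u'\|_{1}^2\le e^{\delta/h}\|(\mathcal N-\lambda)u\|_{\Omega_4}\|u'\|+C\delta\|u'\|_1^2+Ch\|u\|_{\Omega_4}\|u'\|_1 .
\]
For small $\delta$ it follows that
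\[
\|u\|_{1,K}\le C\|(\mathcal N-\lambda)u\|_{\Omega_4}+Ce^{-\delta/h}\|u\|_{\Omega_4}.
\]
Since $\nabla\chi_0$ is supported in $K$, the second identity in \eqref{exact} gives the bound on $(\mathcal N-\lambda)v$.

Next, $(\mathcal M-\mathcal N)v=\mathsf P(p-\hat H)\mathsf P\chi_0u$. The difference $p-\hat H$ is of first order in $D_t$, has polynomially bounded coefficients and vanishes on $\Omega_5$. The Gaussian decay of the kernel of $\mathsf P$ therefore bounds this term by $Ce^{-c/h}\|u\|_{1,\Omega_3}$.

Finally, $\mathsf c=\partial_{\bar w}+w/4h$ has kernel $\F$ and satisfies $[\mathsf c,\mathsf c^*]=1/2h$. Thus $\|(1-\mathsf P)\chi_0u\|^2\le2h\|(\partial_{\bar w}\chi_0)u\|^2$, which gives the lower bound on $\|v\|$.
\end{proof}

\begin{proposition}\label{onewell}
Every point $\lambda\le E_2+\delta_0/2$ of either of the sets $\sigma(\mathcal N)$ and $\sigma(\mathcal M)$ is within $Ce^{-c/h}$ of the other set.
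\end{proposition}

\begin{proof}
Let $\lambda\in\sigma(\mathcal N)$, and take a unit vector $u$ in the core with $\|(\mathcal N-\lambda)u\|\le e^{-1/h}$. Then $\|\Xi u\|\le C$ and $\int\lambda_0|u|^2\le\lambda+o(1)$. By Chebyshev's inequality, $\sum_k\|\tau_ku\|_{\Omega_2}^2\ge c$. Apply Lemma \ref{agmon} to each $\tau_ku$, and call the resulting vector $v_k$. The translates of $\Omega_4$ are disjoint, so
\[
\sum_k\|(\mathcal M-\lambda)v_k\|^2\le Ce^{-c/h},\qquad\sum_k\|v_k\|^2\ge c .
\]
Hence $\lambda$ is exponentially close to $\sigma(\mathcal M)$.

Conversely, let $\|u\|=1$ and $\|(\mathcal M-\lambda)u\|\le e^{-1/h}$. As before, $\|D_tu\|\le C$ and $\|u\|_{\Omega_2}\ge c$. The function $(\mathcal N-\mathcal M)u=\mathsf P(\hat H-p)u$ is exponentially small on $\Omega_4$. So Lemma \ref{agmon} gives the required quasimode for $\mathcal N$.
\end{proof}

\subsection{Study of the one-well operator}

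In the Schr\"odinger representation of $\Theta$, the operator $T_a$ has the $h$-Weyl symbol $e^{h\Delta/4}a$. So $\mathcal M-h$ has a symbol $p_h\sim p+hp_1+\cdots$ with values in $\mathcal L(H^2(\T),L^2(\T))$, and $p_1=0$ near $0$.

Let $\varphi_0(\theta)$ be a smooth normalized ground state of $p(\theta)$, constant at infinity, with $\varphi_0(0)=\phi$. We solve $p_h\#\varphi=\varphi\#\ell$ with $\varphi\sim\sum h^j\varphi_j$ and a scalar $\ell\sim\sum h^j\ell_j$, where $\#$ is the Moyal product. At order $j$ the equation reads
\[
(p-\ell_0)\varphi_j=\ell_j\varphi_0+r_j,
\]
with $r_j$ already known. It is solvable for $\ell_j=-\langle\varphi_0,r_j\rangle$. Since $\nabla\ell_0(0)=0$, the number $\ell_1(0)$ is proportional to the antisymmetric part of the matrix
\begin{equation}\label{sym}
\big\langle\phi,\partial_j\hat H(0)\,\partial_k\varphi_0(0)\big\rangle=-4\big\langle\partial_j\phi,\hat H(0)^{-1}\partial_k\phi\big\rangle .
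\end{equation}
This matrix is symmetric because $V$ and $\phi$ are real. Hence $\ell_1(0)=0$.

Put $\mathcal W_0=\Op(\varphi)$ and $\mathcal W=\mathcal W_0(\mathcal W_0^*\mathcal W_0)^{-1/2}$. Then $\mathcal W$ is an isometry and $(1-\mathcal W\mathcal W^*)\mathcal M\mathcal W=O(h^\infty)$. The operator $L=\mathcal W^*(\mathcal M-h)\mathcal W$ is scalar, self-adjoint and pseudodifferential, with symbol $\ell_0+h\ell_1+O(h^2)$. Moreover,
\[
p+E_c|\varphi_0\rangle\langle\varphi_0|\ge E_c,\qquad T_{|\varphi_0\rangle\langle\varphi_0|}=\mathcal W\mathcal W^*+O(h).
\]
So $\mathcal M\ge E_c-O(h)$ on $(\Ran\mathcal W)^\perp$. By min-max, the eigenvalues $\mu_n(h)$ of $\mathcal M-h$ below $E_2+4\delta_0$ agree with those of $L$ modulo $O(h^\infty)$. Theorem \ref{BS} applies to $L$ and gives
\[
f_0'>0,\qquad f_0'(0)=2m,\qquad f_1(0)=0 .
\]
In particular these eigenvalues are simple, and their spacing is of order $h$.

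We also need their derivatives. Write $I=(n+\frac12)h$ and $g_n(h)=\mu_n(h)-\sum_{j\le4}h^jf_j(I)=O(h^5)$. After the dilation $\theta\mapsto\sqrt h\,\theta$, the operator $\mathcal M$ acts in a fixed space, and $\partial_h^j\mathcal M=O(h^{-j})$ as an operator from $\F\otimes H^1$ to $\F\otimes L^2$. Second order perturbation theory gives $g_n''=O(h^{-3})$. Taylor's formula on an interval of length $h^4$ then gives $g_n'=O(h)$.

Extend the $f_j$ from $\{f_0\le E_2+3\delta_0\}$ to $[0,\infty)$, so that $f_0'>0$ is constant and $f_1,\dots,f_4$ vanish for large $I$. Let $\varrho$ be a cut-off equal to $1$ on $\{f_0\le E_2+\delta_0\}$ and supported in $\{f_0\le E_2+2\delta_0\}$. Define
\[
e_n(h)=\sum_{j\le4}h^jf_j(I)+\varrho(I)g_n(h).
\]
Then $e_{n+1}-e_n=h(f_0'(I)+O(h))$. Since $f_1(I)=O(I)$, we also have $e_n'=(n+\frac12)(f_0'(I)+O(h))$. This proves \eqref{levels}. Below $E_2+\delta_0/2$ we have $e_n=\mu_n$, so \eqref{HN} and Proposition \ref{onewell} complete the proof of Theorem \ref{const}. \qed

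\begin{remark}\label{unif}
Let $V_t=tV-\inf\sigma(-\Delta+tV)$ for $t\in[0,1]$. If $E_2$ is small, the constants in Theorem \ref{const} for $V_t$ can be taken independent of $t$. Indeed, $E_c$ is bounded below by compactness, the symbols depend smoothly on $t$, and the sets and cut-offs chosen for one value of $t$ work for nearby values.
\end{remark}

\section{A first order model on the cyclotron scale}\label{S3}

In Sections \ref{S3} and \ref{S4} we assume $b_-\ge b_*$. We fix $E_1<E_1'<E_2<E_c$, and take $e_n$ from Theorem \ref{const}.

\subsection{Factorization and scaling}

Put $Q=\phi(D-A)\phi^{-1}=D-A+i\nabla\phi/\phi$. Since $\Delta\phi=V\phi$, we have $\Hek=Q^*Q$. As $(D-A)^2\ge\epsilon b_-$ and $\phi\asymp1$, it follows that $\Hek\ge c\epsilon$, and likewise $\inf\Sek\ge c\epsilon$. In $L^2(\R^2;\mathbb C^3)$ define
\[
\D_A=\begin{pmatrix}0&Q^*\\Q&0\end{pmatrix},\qquad\alpha(v)=\begin{pmatrix}0&v^T\\v&0\end{pmatrix}.
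\]
For real $a$ and $\psi$ we have
\begin{equation}\label{Drules}
\D_{A+a}=\D_A-\alpha(a),\qquad[\D_A,\psi]=-i\alpha(\nabla\psi),\qquad\|\alpha(a(x))\|=|a(x)| .
\end{equation}
By the commutator formula and a cut-off argument, $\D_A$ is self-adjoint on its maximal domain. Its positive spectrum is $\sqrt{\sigma(\Hek)}$. Its spectral subspace for a compact subset of $(0,\infty)$ consists of vectors $(u,Q(\Hek)^{-1/2}u)$ with $u$ of bounded energy. By elliptic regularity, the corresponding projection is \emph{locally compact}: its product with the indicator of any disc is compact.

Fix an energy $\lambda\in[c\epsilon,E_1']$ and put
\[
r=\sqrt\lambda/\epsilon,\qquad z=r\sqrt\lambda=\lambda/\epsilon\ge c .
\]
We take $r$ as the unit of length, and let $\D$ be the operator $r\D_A$ in the new variables. The rules \eqref{Drules} are unchanged, the energy $\lambda$ corresponds to the point $z$, and the field becomes
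\[
\beta(x)=z\,b(\sqrt\lambda\,x),\qquad\beta_\pm=zb_\pm .
\]

For $s\in[\beta_-,\beta_+]$, let $\D_s$ be the rescaled operator with the constant field $s$, in any gauge. Its levels are $\nu_n(s)=r\sqrt{e_n(s/r^2)}$. By \eqref{levels},
\[
\nu_n^2\asymp(n+1)z,\qquad\nu_n'\asymp\sqrt{(n+1)/z},\qquad\nu_{n+1}-\nu_n\asymp\sqrt{z/(n+1)} .
\]
We only use levels which are adjacent or equal to $z$ for some $s$. For these, $n+1\asymp z$, so on all of $[\beta_-,\beta_+]$
\begin{equation}\label{nu}
\nu_n'\asymp1,\qquad\nu_{n+1}-\nu_n\asymp1 .
\end{equation}
In particular $d(s):=\min_n|z-\nu_n(s)|\le C$.

Fix $c_0>0$ such that $[z-4c_0,z+4c_0]$ lies in $(0,\infty)$ and contains at most one level for each $s$. By Theorem \ref{const}, in this window the levels and the spectrum of $\D_s$ are within $\omega=e^{-S_1/\epsilon}$ of each other, for some $S_1>0$. Put
\[
\mu=\|B\|_{C^2}\,\kappa\lambda^2/\epsilon+\sqrt\omega .
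\]
Then
\begin{equation}\label{glaeser}
\|\nabla^2\beta\|\le\mu,\qquad|\nabla\beta|\le\mu/\sqrt\lambda,\qquad|\nabla\beta|^2\le2\mu\min(\beta-\beta_-,\,\beta_+-\beta).
\end{equation}
The last bound is Glaeser's inequality. It follows from Taylor's formula at the points $x\pm\nabla\beta(x)/\mu$.

\subsection{The frozen operators}

Let $1_j$ be the indicator of the unit square centred at $j\in\mathbb Z^2$. We call an operator $T$ \emph{local of size $M$} if
\[
\|1_kT1_j\|\le CMe^{-\gamma|j-k|}
\]
with uniform constants $C,\gamma>0$. The elementary properties (L1)--(L5) of such operators are collected in Appendix \ref{A}. Let $\mathcal C$ be the circle $|\xi-z|=2c_0$.

\begin{lemma}\label{flat}
\begin{enumerate}
\item[\rm(a)] Let $d(s)=|z-\nu_n(s)|\le c_0$, and let $P_s\ne0$ be the spectral projection of $\D_s$ inside $\mathcal C$. Then $P_s$ and the resolvents $(\D_s-\xi)^{-1}$, $\xi\in\mathcal C$, are local of size $1$. The operator $K_s=(\D_s-\nu_n(s))P_s$ has norm at most $\omega$ and is local of size $\sqrt\omega$.
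\item[\rm(b)] If $d(s)\ge C\sqrt\omega$, then $(\D_s-z)^{-1}$ is local of size $1/d(s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The circle is at distance at least $c_0/2$ from the spectrum, so (L2) applies to the resolvents. Integration over $\mathcal C$ shows that $P_s$ and $K_s$ are local of size $1$. Now apply (L3) to $K_s$.

(b) If $d(s)>c_0$, use (L2). Otherwise, with $\nu=\nu_n(s)$,
\[
(\D_s-z)^{-1}=\frac1{2\pi i}\oint_{\mathcal C}\frac{(\D_s-\xi)^{-1}}{\xi-z}\,d\xi+\frac1{\nu-z}\Big(1+\frac{K_s}{\nu-z}\Big)^{-1}P_s ,
\]
and (L4) applies to the last term.
\end{proof}

Let $\tilde\D$ be the operator with a $C^2$ field $\tilde\beta$ taking values in $[\beta_-,\beta_+]$. For $j\in\R^2$ put
\[
a_j(x)=(x-j)^\perp\int_0^1\big(\tilde\beta(j+t(x-j))-\tilde\beta(j)\big)\,t\,dt,\qquad v^\perp=(-v_2,v_1).
\]
Then $\D^j:=\tilde\D+\alpha(a_j)$ has the constant field $\tilde\beta(j)$. If
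\begin{equation}\label{Gj}
|\tilde\beta(x)-\tilde\beta(j)|\le G_j\langle x-j\rangle^2,
\end{equation}
then $|a_j|\le G_j\langle x-j\rangle^3$. For $\tilde\beta=\beta$ we may take $G_j=|\nabla\beta(j)|+\mu$.

\begin{lemma}\label{param}
Suppose that \eqref{Gj} holds for all $j\in\mathbb Z^2$, and that $(\D^j-\xi)^{-1}$ is local of size $M_j\le M$. If $\sup_jG_jM_j$ is small enough, then $\xi\notin\sigma(\tilde\D)$ and $\|(\tilde\D-\xi)^{-1}\|\le CM$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{frozen}
(\tilde\D-\xi)(\D^j-\xi)^{-1}1_j=1_j-\alpha(a_j)(\D^j-\xi)^{-1}1_j .
\end{equation}
Summing over $j$ gives $(\tilde\D-\xi)\mathcal S=1-\mathcal T$, where $\mathcal S$ is local of size $M$ and $\mathcal T$ is local of size $\sup_j G_jM_j$. By (L1), $\mathcal S(1-\mathcal T)^{-1}$ is a right inverse of norm at most $CM$. Since $\tilde\D$ is self-adjoint, it is the inverse.
\end{proof}

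\begin{lemma}\label{quasi}
If $|\nu_n(\beta(x_0))-z|\le c_0$, there is a unit vector $v$ with
\[
\|e^{c|x-x_0|}v\|\le C,\qquad\|(\D-\nu_n(\beta(x_0)))v\|\le C(|\nabla\beta(x_0)|+\mu).
\]
\end{lemma}

\begin{proof}
Let $P_s$ be the projection of Lemma \ref{flat} for $\D^{x_0}$. There is $k$ with $\|P_s1_k\|\ge c$, since otherwise locality and Schur's test would give $\|P_s\|<1$. So $\Ran P_s$ contains a unit vector which is exponentially localized near $k$. The magnetic translations by $\Gamma/r$ commute with $P_s$, and $r\ge1$. We can therefore move this vector to within a bounded distance of $x_0$. Now use $\|K_s\|\le\omega$ and the bound on $a_{x_0}$.
\end{proof}

\section{Spectral analysis in the slowly varying field}\label{S4}

Put $J_n=[\nu_n(\beta_-),\nu_n(\beta_+)]$.

\subsection{Locating the gaps}\label{SS-gaps}

\begin{proposition}\label{gaps}
If $z\in\sigma(\D)$, then $\dist(z,\bigcup_nJ_n)\le C\mu$.
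\end{proposition}

\begin{proof}
Suppose that $d=\dist(z,\bigcup J_n)\ge K\mu$, with $K$ large. Let $J_n$ be the first interval above $z$. If $n\ge1$, then $J_{n-1}$ lies below $z$. Put $g_j=|\nabla\beta(j)|$. By \eqref{nu} and \eqref{glaeser},
\[
d(\beta(j))\ge d+c\min\big(\beta(j)-\beta_-,\,\beta_+-\beta(j)\big)\ge d+cg_j^2/\mu\ge cg_j\sqrt{d/\mu}.
\]
Since $d\ge K\sqrt\omega$, Lemma \ref{flat}(b) applies with $M_j=1/d(\beta(j))\le1/d$. Moreover
\[
(g_j+\mu)M_j\le C\sqrt{\mu/d}+\mu/d\le CK^{-1/2}.
\]
Lemma \ref{param} shows that $z\notin\sigma(\D)$.
\end{proof}

\subsection{Filling the islands}\label{SS-fill}

\begin{proposition}\label{fill}
If $z\in\bigcup_nJ_n$, then $\dist(z,\sigma(\D))\le C\mu$.
\end{proposition}

\begin{proof}
Take the least $n$ with $z\in J_n$, and write $z=\nu_n(s)$. We claim that $\beta_+-s\le C$. If $n=0$, this holds because $z\asymp1$. If $n\ge1$, it follows from $\nu_{n-1}(\beta_+)<z$ and \eqref{nu}.

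If $s=\beta_\pm$, choose points at which $\beta$ tends to $s$. There $\nabla\beta\to0$ by \eqref{glaeser}, and Lemma \ref{quasi} concludes. Otherwise $s=\beta(x_0)$ for some $x_0$, and $g=|\nabla\beta(x_0)|$ satisfies $g^2\le C\mu$. If $g\le K\mu$, Lemma \ref{quasi} concludes again. We therefore assume $g>K\mu$. By \eqref{glaeser}, this implies $g\le C/K$ and $\lambda\le K^{-2}$.

Use Euclidean coordinates in which $x_0=0$ and $\nabla\beta(0)=(g,0)$, and put
\[
L=\delta g/\mu,\qquad l=\delta'L .
\]
We choose $\delta$ small, then $\delta'$ small, and then $K$ large, so that in particular $l\ge1$. The constants below do not depend on these choices.

\medskip\noindent\textbf{Step 1. Isolating the level.}
Let $\chi\in C_c^\infty(\{|x|<2\};[0,1])$ be equal to $1$ for $|x|\le1$, and put
\[
\tilde\beta=s+\chi(x/L)(\beta-s),\qquad f=\nu_n(\tilde\beta)-z .
\]
Since $\mu L=\delta g$ and $gL\le C\delta$, we have $|\nabla\tilde\beta|+|\nabla f|\le Cg$ and $|f|\le C\delta\le c_0$. Let $a$ be the transverse gauge at $0$ of $\beta-\tilde\beta$. Then $\tilde\D=\D+\alpha(a)$ has the field $\tilde\beta$, and
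\begin{equation}\label{abound}
|a(x)|\le Cg|x|^3\,1_{|x|\ge L}.
\end{equation}
Lemmas \ref{flat}(a) and \ref{param}, with $G_j=Cg$, show that $(\tilde\D-\xi)^{-1}$ is uniformly bounded on $\mathcal C$. By (L2) it is local of size $1$, and so is the spectral projection $P$ of $\tilde\D$ inside $\mathcal C$.

We claim that
\begin{equation}\label{R}
R:=(\tilde\D-z)P-Pf\quad\text{is local of size }g .
\end{equation}
Indeed, \eqref{frozen} gives
\begin{equation}\label{resid}
(\tilde\D-\xi)^{-1}1_j=(\D^j-\xi)^{-1}1_j+(\tilde\D-\xi)^{-1}\alpha(a_j)(\D^j-\xi)^{-1}1_j .
\end{equation}
Multiply by $\xi-z-f(j)$ and integrate over $\mathcal C$. This shows that $(\tilde\D-z-f(j))P1_j$ equals $K_{\tilde\beta(j)}1_j$ plus a term of size $g$ which decays exponentially away from $j$. The first term has size $\sqrt\omega\le g$, and $P(f-f(j))1_j$ has size $g$. This proves \eqref{R}.

\medskip\noindent\textbf{Step 2. An operator of non-zero index.}
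Let $\vartheta(x)=x/\max(1,|x|/L)$ be the radial retraction onto the disc of radius $L$. Put
\[
f_1=f\circ\vartheta,\qquad\tau=gl^{-2}\vartheta_2,\qquad F=f_1+i\tau .
\]
On this disc, $|\beta(x)-s-gx_1|\le\delta g|x|/2$. Hence, for $|x|\ge L/4$,
\begin{equation}\label{Flower}
f_1\operatorname{sgn}x_1\ge cgL\ \text{ if }|x_1|\ge|x_2|,\qquad
\tau\operatorname{sgn}x_2\ge cgL/l^2\ \text{ if }|x_2|\ge|x_1| .
\end{equation}
For $|x|\ge L$, the function $F$ is therefore homogeneous of degree $0$, has winding number $1$, and satisfies $|F|\ge cgL/l^2\ge c\mu>\omega$. Define two self-adjoint operators on $\Ran P$:
\[
Y=P(\tilde\D-z+f_1-f)P=Pf_1P+RP,\qquad T=P\tau P .
\]

The field $\tilde\beta-s$ has compact support, so $\tilde\D=\D^0-\alpha(a_0)$ with $a_0\to0$ at infinity. Let $P_s$ and $K_s$ be associated with $\D^0$. By the resolvent identity on $\mathcal C$, local compactness and (L5), the operators $P-P_s$ and $(\tilde\D-z)P-K_s$ are compact. So is $fP$. Thus
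\[
Y+iT+(1-P)=P_sFP_s+K_s+(1-P_s)+\text{a compact operator}.
\]
Since $\|K_s\|\le\omega$ and $\lambda\le K^{-2}$, Lemma \ref{index} shows that $Y+iT$ is Fredholm on $\Ran P$, with index $\pm1$. Consequently there is a unit vector $u\in\Ran P$ such that $(Y+iT)u=0$ or $(Y-iT)u=0$.

\medskip\noindent\textbf{Step 3. Localizing the null vector.}
Let $\psi$ be real, bounded and Lipschitz. Since $R=PR$, we have
\[
[Y,P\psi P]=P\psi(1-P)f_1P-Pf_1(1-P)\psi P+P[RP,\psi]P .
\]
By (L1) and \eqref{R}, this gives
\begin{equation}\label{comm}
\|[Y,P\psi P]\|\le Cg\Lip(\psi).
\end{equation}
Expanding $\|(Y\pm iT)u\|^2=0$, we obtain
\[
\|Yu\|^2+\|Tu\|^2\le\|[Y,T]\|\le Cg^2/l^2 .
\]
It follows from (L1) and \eqref{R} that $\|f_1u\|\le Cg$ and $\|\tau u\|\le Cg/l$. By \eqref{Flower},
\[
\|1_{|x|\ge L/4}\,u\|\le C/L+Cl/L\le C\delta'\le1/2 .
\]

\medskip\noindent\textbf{Step 4. The quasimode.}
Let $\chi_1=\chi(4x/L)$ and $v=P\chi_1u$. Then $\|v\|\ge\langle\chi_1u,u\rangle\ge3/4$, and \eqref{comm} gives $\|Yv\|\le Cg/l$. Moreover,
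\[
(\D-z)v=Yv-P(f_1-f)v-\alpha(a)v .
\]
The function $f_1-f$ also satisfies the bound \eqref{abound}. Since $P$ is local and $\chi_1$ is supported in $|x|\le L/2$, the last two terms are $O(ge^{-cL})$, and hence $O(g/L)$. Therefore $\|(\D-z)v\|\le Cg/l=C\mu/(\delta\delta')$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{islands}}

Put $I_n=[e_n(\epsilon b_-),e_n(\epsilon b_+)]$, and let $\lambda\le E_1'$ belong to $\sigma(\Hek)$ or to $\bigcup I_n$. We claim that its distance to the other set is at most
\begin{equation}\label{final}
C\kappa\lambda^2+e^{-S/\epsilon}.
\end{equation}
If $\mu\ge cz$, then $\kappa\lambda^2$ is bounded below. The claim is then trivial, since both sets meet a fixed bounded interval. Otherwise Propositions \ref{gaps} and \ref{fill} provide a point $z'>0$ with $|z'-z|\le C\mu\le z/2$. The corresponding energy differs from $\lambda$ by $|z'^2-z^2|/r^2\le C\epsilon\mu$, which proves the claim. By Theorem \ref{const}, the sets $\bigcup I_n$ and $\Sek$ are exponentially close below $E_2$. Theorem \ref{main} follows.

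For the corollary, note that near $I_n$ the quantity \eqref{final} is at most $\rho_n$. Let $a_n^\pm$ be the extreme points of the spectrum in $I_n+[-\rho_n,\rho_n]$. The assertions on the position and the filling of the islands follow from \eqref{final} and \eqref{sep}. Formula \eqref{width} and the two sufficient conditions for \eqref{sep} follow by integrating the bounds on $e_n'$ in \eqref{levels}.

Finally, $\beta$ is bounded, so there are points $x\to\infty$ at which $\nabla\beta\to0$. Otherwise $\beta$ would increase by more than its oscillation along a distant gradient line. Pass to a subsequence along which $\beta$ converges, and choose for $\lambda$ the corresponding point of $I_n$. Lemma \ref{quasi} gives quasimodes with error $C\mu$ which tend weakly to $0$. Hence each island meets the essential spectrum. \qed

\section{The range of validity of the conjecture}\label{S5}

\subsection{Overlapping islands}

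In this subsection $V$ and $B$ are smooth with bounded derivatives, $B$ is not constant, and the field may vanish.

\begin{proposition}\label{overlap}
Along any sequence $(\epsilon,\kappa,\lambda)$ with $\lambda\to0$ and $\kappa\lambda/\epsilon\to\infty$, we have $\dist(\lambda,\sigma(\Hek))=o(\epsilon)$.
\end{proposition}

\begin{proof}
Put $\zeta=\sqrt\lambda$ and $h=\epsilon/\lambda$, so that $h/\kappa\to0$. We may assume that $\kappa$ converges. Fix $y_0$ with $\nabla B(y_0)\ne0$.

For $y$ near $y_0$, relate the original variable $X$ to a new variable $x$ by $\epsilon X=y+\zeta x$. After a change of gauge, $\Pi=\zeta(hD_x-A_y)$, where $A_y$ is the transverse gauge of $b(y+\zeta x)$. Put
\[
\theta=\zeta(\xi-A_y(x)),\qquad q_y(x,\xi)=\lambda^{-1}\lambda_0(\theta).
\]
These symbols are bounded in $C^\infty_{\rm loc}(\R^4)$, and $q_{y_0}$ converges to a quadratic symbol $q_\infty$. We apply their $h$-Weyl quantizations only to vectors microlocalized in a fixed compact set, so we cut all symbols off outside a large ball.

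\medskip\noindent\textbf{Step 1. From $q_y$ to $\Hek$.}
For such a unit vector $u$, we claim that
\begin{equation}\label{lift}
\dist(\lambda,\sigma(\Hek))\le C\lambda\|(\Op(q_y)-1)u\|+o(\epsilon),
\end{equation}
with $C$ independent of the compact set. The operator \eqref{twoscale} has the Weyl symbol $\hat H(\theta)$. Each derivative of $\theta$ is $O(\zeta)$, the Poisson bracket of $\theta_1$ and $\theta_2$ is $\pm\zeta^2b(y+\zeta x)$, and $h\zeta^2=\epsilon$. Since $\nabla\lambda_0(\theta)=O(\zeta)$, it follows that
\[
\hat H(\theta)\#\varphi_0(\theta)-\varphi_0(\theta)\#\lambda_0(\theta)=\epsilon\,b(y)\,r_1+o(\epsilon)
\]
for a fixed $r_1\in C^\infty(\T)$. By the symmetry of \eqref{sym}, $r_1\perp\phi$. Put
\[
U=\Op(\varphi_0(\theta))u-\epsilon\,b(y)\,u\otimes\hat H(0)^{-1}r_1 .
\]
In $L^2(\R^2;H^2(\T))$ we have $U=u\otimes\phi+o(1)$ and
\[
(\mathcal P-\lambda)U=\lambda\Op(\varphi_0(\theta))(\Op(q_y)-1)u+o(\epsilon).
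\]
Restriction to $t=X$ intertwines $\mathcal P$ with $\Hek$. It is bounded from this space to $L^2(\R^2)$, because $H^2(\T)\subset C(\T)$. Since $\min\phi>0$, this proves \eqref{lift}.

\medskip\noindent\textbf{Step 2. A good quasimode at a nearby energy.}
Fix $\eta\in(0,1)$, and let $G=h^{-1}(\Op(q_{y_0})-1)$. We have $\partial_\xi q_\infty\neq0$ on $\{q_\infty=1\}$. So the equation $q_{y_0}(x,\nabla\Phi)=1$ has a solution near $x=0$ which is bounded in $C^\infty$ along the sequence. The normalized vector $u_0=a(x)e^{i\Phi/h}$, with $a$ a cut-off, satisfies $\|Gu_0\|\le C$.

Choose $\psi$ with $\hat\psi\in C_c^\infty(-1,1)$ and $\|\psi\|_{L^2}=1$, and put $u_s=\eta^{-1/2}\psi((G-s)/\eta)u_0$. The spectral theorem gives
\[
\int\|u_s\|^2ds=1,\qquad\int s^2\|u_s\|^2ds\le C,\qquad\int\|(G-s)u_s\|^2ds\le C\eta^2 .
\]
By Chebyshev's inequality, there is $|s|\le C$ with $\|u_s\|\ge c$ and $\|(G-s)u_s\|\le C\eta\|u_s\|$. The vector $u_s$ involves $e^{i\tau G}u_0$ only for $|\tau|\le1/\eta$. By Egorov's theorem it is microlocalized in a fixed compact set, which lies inside the cut-off ball if that ball is large enough. Thus $u=u_s/\|u_s\|$ satisfies
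\[
\|(\Op(q_{y_0})-1-sh)u\|\le C\eta h .
\]

\medskip\noindent\textbf{Step 3. Correcting the energy.}
Define $t=O(h)$ by $(1+t)^2(1+sh)=1$. Since $h/\kappa\to0$, there is $y$ with
\[
b(y)=(1+t)^2b(y_0),\qquad|y-y_0|\le Ch/\kappa .
\]
Let $u^t(x)=(1+t)u((1+t)x)$. Conjugation by this dilation changes $q_y$ into $\lambda^{-1}\lambda_0((1+t)\zeta(\xi-A'))$, where $A'$ is the transverse gauge of $(1+t)^{-2}b(y+\zeta x/(1+t))$. This field equals $b(y_0+\zeta x)$ at $x=0$, and the derivatives of the difference are locally $O(\zeta h)$. Hence $A'=A_{y_0}+o(h)$.

Since $\lambda_0$ is quadratic to leading order, the conjugated symbol is $(1+t)^2q_{y_0}+o(h)$ in $C^\infty_{\rm loc}$. Therefore
\[
\|(\Op(q_y)-1)u^t\|\le C\eta h+o(h).
\]
Now \eqref{lift} gives $\dist(\lambda,\sigma(\Hek))\le C\eta\epsilon+o(\epsilon)$, and $\eta$ is arbitrary.
\end{proof}

\subsection{Proof of Theorem \ref{range}(i)}

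Consider a sequence with $\epsilon\to0$, $\kappa\to\kappa_\infty$ and $\lambda\to0$, where $\lambda\in\sigma(\Hek)\cup\Sek$. It suffices to show that the distances from $\lambda$ to both sets are $o(\epsilon)$ along a subsequence. We may assume that $\kappa>0$ and that $B$ is not constant, since otherwise the two sets coincide. Put $b_\infty=B_0+\kappa_\infty B$.

Suppose first that $\inf|b_\infty|>0$. By complex conjugation we may assume $b_\infty>0$. If $\kappa\lambda^2=o(\epsilon)$, apply Theorem \ref{main}. Otherwise $\kappa\lambda/\epsilon\to\infty$ along a subsequence. By \eqref{levels}, the intervals $I_n$ near $\lambda$ then overlap, so $\lambda$ is exponentially close to $\Sek$. Proposition \ref{overlap} gives the other estimate.

Suppose now that $\inf|b_\infty|=0$, so that $\kappa_\infty>0$. The set $\Sek$ contains $\sigma(H_{\epsilon s})$ for some $s\ne0$ with $s\to0$. By Theorem \ref{const}, $\dist(\lambda,\Sek)=o(\epsilon)$. If $\lambda/\epsilon\to\infty$, Proposition \ref{overlap} gives the other estimate.

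It remains to treat the case $\lambda/\epsilon\to z_\infty<\infty$. The function $|b_\infty|$ takes all small positive values. So every $z'>0$ equals $(2n+1)m|b_\infty(y)|$ for some $n$ and $y$. The proof of Lemma \ref{quasi} uses the non-vanishing of the field only at the point $x_0$. Apply it at the point corresponding to $y$, with the energy $e_n(\epsilon|b(y)|)$. There $|\nabla\beta|+\mu=O(\sqrt\epsilon)$, so $\dist(z'\epsilon,\sigma(\Hek))=o(\epsilon)$. Finally, let $z'\to z_\infty$. \qed

\subsection{Proof of Theorem \ref{range}(ii) and (iii)}

Let $V=0$ and $b=\mathcal A'(y_1)$. A partial Fourier transform shows that $\Hek$ is the direct integral, over $k\in\R$, of the operators
\[
\epsilon^2D_y^2+(\mathcal A(y)-k)^2\quad\text{in }L^2(\R).
\]
Also, $\Sek=\bigcup_n(2n+1)\epsilon\,[b_-,b_+]$.

\medskip\noindent(ii) This is a perturbative computation of the kind made in \cite{PV}. After a translation, the fibres are $\epsilon^2D_y^2+(y+\kappa\sin(y+k))^2$. Let $\Lambda=(2n+1)\epsilon$ be the largest Landau level not exceeding $E/2$, so that $\Lambda\ge E/6$. In the $n$-th Hermite state,
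\[
\langle y^2\rangle=\Lambda/2,\qquad\langle y^4\rangle=\tfrac38(\Lambda^2+\epsilon^2),\qquad\langle y^6\rangle=O(\Lambda^3).
\]
On the circle of radius $\epsilon$ around $\Lambda$, the perturbation has relative size $O(\kappa\sqrt\Lambda/\epsilon)$, which is small. The only eigenvalue inside this circle is therefore
\[
\Lambda+2\kappa\cos k\,\langle y\sin y\rangle+O(\kappa^2\Lambda/\epsilon)
=\Lambda+\kappa\cos k\,\Big(\Lambda-\frac{\Lambda^2+\epsilon^2}8+O(\Lambda^3)\Big)+O(\kappa^2\Lambda/\epsilon).
\]
If $c$ is small, the point $(1+\kappa)\Lambda\in\Sek$ is at distance at least $\kappa\Lambda^2/16$ from the spectrum. This proves the lower bound. For fixed small $E$, the choice $\kappa=c\epsilon E$ gives $d_E\ge c^2E^3\epsilon$. Since $d_E$ increases with $E$, statement (i) fails for every fixed $E>0$.

\medskip\noindent(iii) We quantize a Zoll magnetic system of the type found in \cite{AB}. Let $\mathcal A$ be the inverse function of $a\mapsto a+\frac12\sin a$, and let $B=\mathcal A'-1$. Then $[b_-,b_+]=[\frac23,2]$, so $\Sek=[\frac23\epsilon,\infty)$. The area of $\{\eta^2+(\mathcal A(y)-k)^2\le E\}$ is
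\[
\int_{\eta^2+a^2\le E}\Big(1+\tfrac12\cos(k+a)\Big)\,da\,d\eta=\pi E+\pi\sqrt E\,J_1(\sqrt E)\cos k ,
\]
where $J_1$ now denotes the Bessel function. Let $\sqrt E$ be a positive zero of $J_1$. Then $f_0(E/2)=E$ for every $k$.

By the Bohr--Sommerfeld rule, the eigenvalues near $E$ are $f_0((n+\frac12)\epsilon)+O(\epsilon^2)$. This is uniform in $k$, because the fibres are periodic in $k$. For $\epsilon=E/(2N)$ with $N$ a large integer, we have $|(n+\frac12)\epsilon-E/2|\ge\epsilon/2$ for all $n$. Hence $\dist(E,\sigma(\Hek))\ge c\epsilon$, although $E\in\Sek$. \qed

\appendix
\section*{Appendices}

\section{Local operators}\label{A}

In the following statements the rate $\gamma$ may decrease. This happens only finitely many times in the paper.

\begin{enumerate}
\item[(L1)] \emph{If $T$ is local of size $M$, then $\|T\|\le CM$ and $\|[T,\psi]\|\le CM\Lip(\psi)$. Sizes multiply under composition.}

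This follows from Schur's test. For the commutator, replace $\psi$ by $\psi-\psi(j)$ in $1_k[T,\psi]1_j$.

\item[(L2)] \emph{If an operator $\D$ satisfies \eqref{Drules} and $\|(\D-\xi)^{-1}\|\le C$, then $(\D-\xi)^{-1}$ is local of size $1$.}

This is the Combes--Thomas argument. For bounded $\psi$ with $\Lip(\psi)\le1$, we have $e^{\gamma\psi}\D e^{-\gamma\psi}=\D+i\gamma\alpha(\nabla\psi)$. For small $\gamma$, a Neumann series bounds the resolvent of this operator.

\item[(L3)] \emph{If $T$ is local of size $1$ and $\|T\|\le\omega$, then $T$ is local of size $\sqrt\omega$.}

Take the geometric mean of the two bounds on $\|1_kT1_j\|$.

\item[(L4)] \emph{If $T$ is local of sufficiently small size, then $(1+T)^{-1}$ is local of size $1$.}

The Neumann series converges in the submultiplicative norm $\sum_ke^{\gamma|k|/2}\sup_j\|1_{j+k}T1_j\|$.

\item[(L5)] \emph{If $T,T'$ are local and $\varrho$ is a bounded matrix function tending to $0$ at infinity, then $\|1_{|x|>R}\,T\varrho T'\|\to0$ as $R\to\infty$.}

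Split $\varrho$ at $|x|=R/2$. A locally compact operator with this decay property is compact.
\end{enumerate}

\section{The index of a constant-field island}\label{B}

\begin{lemma}\label{index}
There is $E_0>0$ with the following property. Let $\lambda\le E_0$ and $\nu_n(s)=z$. Let $F$ be a bounded Lipschitz function which, for $|x|\ge L$, is homogeneous of degree $0$, does not vanish and has winding number $1$. If $K$ acts in $\Ran P_s$ and $\|K\|<\inf_{|x|\ge L}|F|$, then $P_sFP_s+K$ is Fredholm on $\Ran P_s$, with index $\pm1$.
\end{lemma}

\begin{proof}
The commutator $[P_s,F]$ is a contour integral of $(\D_s-\xi)^{-1}\alpha(\nabla F)(\D_s-\xi)^{-1}$, and $\nabla F\to0$ at infinity. By (L5) and local compactness, it is compact. So $P_sFP_s$ has an inverse modulo compact operators whose norm is at most $1/\inf_{|x|\ge L}|F|$. The operator $P_sFP_s+K$ is therefore Fredholm, with the same index as $P_sFP_s$. By a homotopy, we may assume $F=(x_1+ix_2)/|x|$ for large $|x|$.

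Now replace $V$ by the potentials $V_t$ of Remark \ref{unif}. Their ground states depend continuously on $t$ in $C^1(\T)$, by elliptic regularity. So the first order operators differ by bounded terms which are norm continuous in $t$. If $E_0$ is small, Remark \ref{unif} shows that the $n$-th island stays isolated for all $t\in[0,1]$. Its projection is then norm continuous in $t$, and the index is constant.

For $t=0$, let $P_L$ be the $n$-th Landau projection and $e$ the corresponding eigenvalue of $\Pi^*\Pi$. The map $u\mapsto2^{-1/2}(u,e^{-1/2}\Pi u)$ is unitary from $\Ran P_L$ onto $\Ran P_s$. It transforms $P_sFP_s$ into
\[
\tfrac12P_L\big(F+e^{-1}\Pi^*F\Pi\big)P_L=P_LFP_L-\tfrac i{2e}P_L(\nabla F\cdot\Pi)P_L .
\]
The last term is compact. By \cite[Section 7]{ASS}, the compression of $(x_1+ix_2)/|x|$ to any Landau level has index $\pm1$. This completes the proof.
\end{proof}

\begin{thebibliography}{CHP4}

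\bibitem[AB]{AB} L. Asselle, G. Benedetti, Integrable magnetic flows on the two-torus: Zoll examples and systolic inequalities, arXiv:1909.13821.

\bibitem[ASS]{ASS} J. E. Avron, R. Seiler, B. Simon, Charge deficiency, charge transport and comparison of dimensions, Comm. Math. Phys. 159 (1994).

\bibitem[Ch]{Ch} L. Charles, On the spectrum of non degenerate magnetic Laplacian, arXiv:2109.05508.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, Bohr--Sommerfeld rules to all orders, Ann. Henri Poincar\'e 6 (2005).

\bibitem[CHP1]{CHP1} H. D. Cornean, B. Helffer, R. Purice, Low lying spectral gaps induced by slowly varying magnetic fields, J. Funct. Anal. 273 (2017); arXiv:1608.00432.

\bibitem[CHP2]{CHP2} H. D. Cornean, B. Helffer, R. Purice, Peierls' substitution for low lying spectral energy windows, J. Spectr. Theory 9 (2019); arXiv:1711.00329.

\bibitem[CHP3]{CHP3} H. D. Cornean, B. Helffer, R. Purice, Spectral analysis near a Dirac type crossing in a weak non-constant magnetic field, arXiv:2005.08699.

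\bibitem[CHP4]{CHP4} H. D. Cornean, B. Helffer, R. Purice, A fresh look at the Peierls--Onsager substitution, arXiv:2601.16745.

\bibitem[DS]{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit}, Cambridge University Press, 1999.

\bibitem[GMS]{GMS} C. G\'erard, A. Martinez, J. Sj\"ostrand, A mathematical approach to the effective Hamiltonian in perturbed periodic problems, Comm. Math. Phys. 142 (1991).

\bibitem[Ha]{Ha} B. I. Halperin, Quantized Hall conductance, current-carrying edge states, and the existence of extended states in a two-dimensional disordered potential, Phys. Rev. B 25 (1982).

\bibitem[HK]{HK} B. Helffer, Yu. A. Kordyukov, Semiclassical spectral asymptotics for a two-dimensional magnetic Schr\"odinger operator: the case of discrete wells, Contemp. Math. 535 (2011).

\bibitem[HR]{HR} B. Helffer, D. Robert, Puits de potentiel g\'en\'eralis\'es et asymptotique semi-classique, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 41 (1984), 291--331.

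\bibitem[HS1]{HS1} B. Helffer, J. Sj\"ostrand, Analyse semi-classique pour l'\'equation de Harper, M\'em. Soc. Math. France 34 (1988).

\bibitem[HS2]{HS2} B. Helffer, J. Sj\"ostrand, \'Equation de Schr\"odinger avec champ magn\'etique et \'equation de Harper, Lecture Notes in Physics 345, Springer, 1989.

\bibitem[KS]{KS} W. Kirsch, B. Simon, Comparison theorems for the gap of Schr\"odinger operators, J. Funct. Anal. 75 (1987).

\bibitem[Ko]{Ko} Yu. A. Kordyukov, Semiclassical spectral analysis of the Bochner--Schr\"odinger operator on symplectic manifolds of bounded geometry, arXiv:2012.14196.

\bibitem[LS]{LS} T. A. Loring, H. Schulz-Baldes, The spectral localizer for even index pairings, J. Noncommut. Geom. 14 (2020).

\bibitem[Ma]{Ma} A. Martinez, \emph{An Introduction to Semiclassical and Microlocal Analysis}, Springer, 2002.

\bibitem[Mo]{Mo} R. Montgomery, Hearing the zero locus of a magnetic field, Comm. Math. Phys. 168 (1995).

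\bibitem[Ne]{Ne} G. Nenciu, On asymptotic perturbation theory for quantum mechanics: almost invariant subspaces and gauge invariant magnetic perturbation theory, J. Math. Phys. 43 (2002).

\bibitem[PV]{PV} F. M. Peeters, P. Vasilopoulos, Quantum transport of a two-dimensional electron gas in a spatially modulated magnetic field, Phys. Rev. B 47 (1993).

\bibitem[RV]{RV} N. Raymond, S. V\~u Ng\d{o}c, Geometry and spectrum in 2D magnetic wells, Ann. Inst. Fourier 65 (2015).

\end{thebibliography}

\end{document}
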